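\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Quasiconvexity and Unrelated Peripheral Structures]{On Quasiconvexity with Respect to Unrelated Peripheral Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be hyperbolic relative to each of two finite collections of subgroups $\mc H_1$ and $\mc H_2$, with no relation assumed between them. We prove that a quasiconvex subgroup of $(G,\mc H_1)$ is quasiconvex in $(G,\mc H_2)$ whenever its maximal parabolic subgroups are, and we determine when the converse holds. The first statement extends to hyperbolically embedded collections. It follows from an exponential gap for the distortion of a subgroup modulo finitely many quasiconvex subgroups. We give applications to actions on graphs, trees and CAT(0) cube complexes.
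\end{abstract}

\maketitle

\section{Introduction}

A group can be relatively hyperbolic in many ways, and each structure has its own class of quasiconvex subgroups. Mart\'inez-Pedroza~\cite[Theorem 1.1]{MP} compared these classes for two structures $(G,\mc H_1)$ and $(G,\mc H_2)$ with $\mc H_1\subset\mc H_2$. Yang~\cite[Theorem 1.3]{Ya} extended the comparison to \emph{nested} structures, where one structure refines the other: each of its peripheral subgroups is parabolic in the other. This paper removes the nesting hypothesis, and then weakens the hypothesis of relative hyperbolicity.

Peripheral collections are finite unless stated otherwise. A subgroup is \emph{parabolic} in $(G,\mc H)$ if it is conjugate into a member of $\mc H$. It is \emph{relatively finitely generated} in $(G,\mc H)$ if it is generated by a finite set together with finitely many parabolic subgroups. Our main result is as follows.

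\begin{theorem}\label{thm:main}
Let $(G,\mc H_1)$ and $(G,\mc H_2)$ be any two relatively hyperbolic structures on a countable group $G$. Let $Q$ be quasiconvex in $(G,\mc H_1)$, and let
\[ \mc P=\{Q\cap gHg^{-1} : g\in G,\ H\in\mc H_1\}. \]
\begin{enumerate}
\item\label{main-1} If every member of $\mc P$ is quasiconvex in $(G,\mc H_2)$, then so is $Q$.
\item\label{main-2} If $Q$ is quasiconvex in $(G,\mc H_2)$, then a member of $\mc P$ is quasiconvex in $(G,\mc H_2)$ if and only if it is relatively finitely generated in $(G,\mc H_2)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
In the setting of Theorem~\ref{thm:main}, suppose that $Q$ is finitely generated, or that every $H\in\mc H_1$ is relatively finitely generated in $(G,\mc H_2)$. Then $Q$ is quasiconvex in $(G,\mc H_2)$ if and only if every member of $\mc P$ is.
\end{corollary}

\begin{remark}
Parabolic subgroups are quasiconvex, so statement~\eqref{main-1} contains both parts of~\cite[Theorem 1.1]{MP}. For nested structures the second hypothesis of Corollary~\ref{cor:iff} holds, trivially in one direction and by~\cite[Theorem 1.1]{Ya} in the other, and one recovers~\cite[Theorem 1.3]{Ya}.

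Matsuda, Oguni and Yamagata~\cite[Proposition 7.1]{MOY1} showed that two structures on a finitely generated group have a common refinement. For such groups Theorem~\ref{thm:main} can therefore be deduced from Yang's theorem. This route is not available in general, since Gerasimov and Potyagailo~\cite[Theorems I and II]{GP} showed that a common refinement need not exist. For nested structures, infinite collections are treated in~\cite{MOY2}. Example~\ref{ex} shows that without nesting $\mc H_1$ has to be finite, and that the converse of~\eqref{main-1} can fail.
\end{remark}

\subsection*{Hyperbolically Embedded Collections}
Call $(G,X,\mc H)$ a \emph{structure} if $\mc H$ is hyperbolically embedded in the group $G$ with respect to the subset $X$, in the sense of Dahmani, Guirardel and Osin~\cite{DGO}. Relatively hyperbolic structures are those with $X$ finite. We write $|\cdot|_S$ for word length with respect to a subset $S\subset G$, with value $\infty$ outside $\langle S\rangle$, and $\dist_S(g,h)=|g^{-1}h|_S$.

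\begin{definition}\label{def:qc}
A subgroup $Q$ is \emph{quasiconvex in $(G,X,\mc H)$} if it has a generating set $T$ which is the union of a finite set and finitely many parabolic subgroups, and there is $L$ such that $|q|_T\leq L\,|q|_{X\cup\mc H}$ for all $q\in Q$.
\end{definition}

For finite $X$ this is the usual notion; see Proposition~\ref{prop:char}. The definition is modelled on~\cite{Hr,MW}, and is in the spirit of the one recently proposed by Wan~\cite{Wa}, except that we keep $X$ fixed.

\begin{theorem}\label{thm:he}
Let $(G,X_1,\mc H_1)$ and $(G,X_2,\mc H_2)$ be structures on an arbitrary group $G$, with $X_2\setminus X_1$ finite. Let $Q$ be quasiconvex in $(G,X_1,\mc H_1)$. Suppose that for all $g\in G$ and $H\in\mc H_1$, the group $Q\cap gHg^{-1}$ is contained in a subgroup of $Q$ which is quasiconvex in $(G,X_2,\mc H_2)$. Then $Q$ is quasiconvex in $(G,X_2,\mc H_2)$.
\end{theorem}

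For infinite $X_1=X_2$, this appears to be new even when $\mc H_1\subset\mc H_2$.

\subsection*{Distortion Modulo Quasiconvex Subgroups}
For a subgroup $Q$ generated by $T$ and a subset $S\subset G$, let
\[ \Delta_{T,S}(n)=\sup\{|q|_T : q\in Q,\ |q|_S\leq n\}. \]
Say that $Q$ is \emph{proper over $X$} if the set $\{q\in Q: |q|_{X\cup F}\leq n\}$ is finite for every finite $F\subset G$ and every $n$. If $X$ is finite, then every subgroup is proper over $X$. The results above rest on the following dichotomy.

\begin{theorem}\label{thm:gap}
Let $(G,X,\mc H)$ be a structure and let $Q$ be a subgroup which is proper over $X$. Suppose that $Q$ is generated by the union $T$ of a finite set and finitely many quasiconvex subgroups. If $Q$ is not quasiconvex, then there are a finite set $F\subset G$ and $c>0$ such that
\[ \Delta_{T,X\cup F}(n)\geq e^{cn}\quad\text{for all sufficiently large } n. \]
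\end{theorem}

\begin{remark}
When $T$ is finite and $G$ is finitely generated and relatively hyperbolic, $\Delta_{T,X\cup F}$ is controlled by the ordinary distortion of $Q$. In that case quasiconvexity was derived from linear distortion by Hruska~\cite[Theorem 1.5]{Hr}, and from subexponential distortion by Mackay and Sisto~\cite[Corollary 1.4]{MS}. For hyperbolic groups see~\cite{Ka}. The point of Theorem~\ref{thm:gap} is that whole quasiconvex subgroups count as single generators. The exponential rate is optimal, as the fiber subgroup of a closed fibered hyperbolic $3$-manifold shows.
\end{remark}

\subsection*{Actions on Graphs and Trees}
In Theorem~\ref{thm:main}\eqref{main-1}, the first structure can be replaced by an action on any connected graph. The graph need not be hyperbolic or fine.

\begin{corollary}\label{cor:graph}
Let $(G,\mc H)$ be relatively hyperbolic, and let $G$ act on a connected graph $Z$. Suppose that a subgroup $Q$ preserves a non-empty connected subgraph $\Lambda$, with finitely many orbits of vertices and edges and with vertex stabilizers quasiconvex in $(G,\mc H)$. Let $\beta(n)$ be the supremum of the distances in $\Lambda$ between vertices of $\Lambda$ at distance at most $n$ in $Z$. If
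\[ \liminf_{n\to\infty}\tfrac1n\log(1+\beta(n))=0, \]
for instance if $\Lambda$ is quasi-isometrically embedded, then $Q$ is quasiconvex in $(G,\mc H)$.
\end{corollary}

\begin{remark}
If $Z$ is a tree, the condition on $\beta$ always holds. Thus, for an arbitrary splitting of $G$, a subgroup acting cocompactly on a subtree of the Bass--Serre tree with quasiconvex vertex stabilizers is quasiconvex. Bigdely and Wise~\cite[Main Theorem C]{BW} reach this conclusion assuming that the edge groups of $G$ are total, relatively quasiconvex and almost malnormal. These assumptions are therefore not needed.
\end{remark}

\subsection*{Actions on Cube Complexes}

\begin{corollary}\label{cor:cube}
Let $(G,\mc H)$ be relatively hyperbolic with $G$ finitely generated, and let $G$ act cocompactly on a CAT(0) cube complex. Then all hyperplane stabilizers are quasiconvex in $(G,\mc H)$ if and only if all vertex stabilizers are.
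\end{corollary}

\begin{remark}
For hyperbolic groups this is due to Groves and Manning~\cite[Theorem A]{GM}. In the relative setting, one implication is proved in~\cite[Proposition 3.4]{GL} for trees with elliptic peripheral subgroups, and hyperplane stabilizers of relatively geometric actions are treated in~\cite[Corollary 4.11]{EGN}. Corollary~\ref{cor:cube} assumes nothing about how the peripheral subgroups act.
\end{remark}

\subsection*{Outline of the Paper}
Section~\ref{sec:tools} recalls hyperbolically embedded collections and derives the geometric facts that we need from one estimate in~\cite{DGO}. Section~\ref{sec:chains} contains the key argument, on concatenations of geodesics. Section~\ref{sec:qc} characterizes quasiconvex subgroups in terms of geodesics. The results stated above are proved in Section~\ref{sec:proofs}.

\section{Hyperbolically Embedded Subgroups}\label{sec:tools}

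\subsection{Definitions}
Let $\mc H$ be a finite collection of subgroups of $G$, and let $X$ be a symmetric subset of $G$ which generates $G$ together with the members of $\mc H$. Let $\Gamma=\Gamma(G,X\cup\mc H)$ be the Cayley graph whose alphabet is the disjoint union of $X$ and the sets $H\setminus\{1\}$, $H\in\mc H$. Letters from the latter sets are \emph{peripheral}.

\begin{convention}
\emph{Geodesic} means a geodesic edge path in $\Gamma$, possibly trivial. A \emph{coset} is a left coset $C=gH$ with $H\in\mc H$; cosets of different members of $\mc H$ are regarded as different. A \emph{$C$-edge} is an edge labelled by a letter of $H$ with endpoints in $C$. Any two distinct points of $C$ are joined by a $C$-edge, so a geodesic contains at most one $C$-edge.
\end{convention}

\begin{definition}\cite[Definition 4.25]{DGO}
For $H\in\mc H$ and $h\in H$, let $\widehat\ell_H(h)\in[0,\infty]$ be the least length of a path from $1$ to $h$ containing no $C$-edge for the coset $C=H$. The collection $\mc H$ is \emph{hyperbolically embedded} in $G$ with respect to $X$ if $\Gamma$ is hyperbolic and the sets $\{h\in H:\widehat\ell_H(h)\leq n\}$ are all finite.
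\end{definition}

The pair $(G,\mc H)$ is relatively hyperbolic if and only if this holds for some, equivalently any, finite relative generating set $X$ \cite[Corollary 4.27 and Proposition 4.28]{DGO}. Until the end of Section~\ref{sec:qc} we fix a structure $(G,X,\mc H)$. We also fix an integer $\delta\geq1$ such that each vertex on a side of a geodesic triangle is within distance $\delta$ in $\Gamma$ of a vertex on another side.

The following is a special case of~\cite[Proposition 4.14]{DGO}, which extends a result of Osin~\cite[Proposition 3.2]{Os07}.

\begin{proposition}\label{prop:ngon}
There is $M$ with the following property. Let $C=gH$ be a coset, and consider a closed path made of at most $n$ geodesic sides. If one side is a $C$-edge with label $h$, and the closed path has no other $C$-edge, then $\widehat\ell_H(h)\leq Mn$.
\end{proposition}

Let $\Omega$ be the finite symmetric set of letters $h\in H\setminus\{1\}$, $H\in\mc H$, with $\widehat\ell_H(h)\leq 6M$.

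\begin{definition}[Admissible Sets]
A set of letters is \emph{admissible} if it has the form $S=X\sqcup\Phi$, where $\Phi$ is a finite symmetric set of peripheral letters containing $\Omega$. We write $\Phi_H$ for the letters of $\Phi$ that come from $H$.
\end{definition}

Thus $\dist_S$ is the path metric of the subgraph of $\Gamma$ labelled by $S$. It may be infinite, it dominates the metric of $\Gamma$, and it does not increase when $S$ is enlarged. Given a finite subset of $G$, there is an admissible $S$ for which all its elements have finite length. In particular, it suffices to test properness over $X$ on admissible sets.

\subsection{Projections and Thin Polygons}
The lemmas of this subsection are variants of standard facts; compare~\cite[Theorem 4.31]{DGO} and~\cite[Theorem 3.26]{Os06}. For a coset $C$ and $x\in G$, choose a point $\pi_C(x)\in C$ nearest to $x$ in $\Gamma$.

\begin{lemma}\label{lem:proj}
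Let $C=gH$ be a coset, $S=X\sqcup\Phi$ an admissible set, and $x,y\in G$.
\begin{enumerate}
\item\label{p1} If some geodesic from $x$ to $y$ has no $C$-edge, then $\dist_{\Phi_H}(\pi_C(x),\pi_C(y))\leq1$. This applies when $x$ and $y$ lie in a common coset $C'\neq C$.
\item\label{p2} $\dist_S(\pi_C(x),\pi_C(y))\leq\dist_{\Phi_H}(\pi_C(x),\pi_C(y))\leq\dist_S(x,y)$.
\item\label{p3} $\dist_S(x,\pi_C(x))\leq 2\dist_S(x,C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the two projections in~\eqref{p1} differ. Form a quadrilateral from the $C$-edge joining them, the given geodesic, and geodesics from $x$ and $y$ to their projections. The last two meet $C$ only at their final vertices. By Proposition~\ref{prop:ngon}, the label of the $C$-edge is in $\Omega$.

It is enough to check the second inequality of~\eqref{p2} when $x\neq y$ are joined by an edge labelled in $S$. If this is a $C$-edge, then $\pi_C$ fixes its endpoints and its label is in $\Phi_H$. Otherwise~\eqref{p1} applies. Statement~\eqref{p3} follows by applying~\eqref{p2} to $x$ and a point of $C$.
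\end{proof}

\begin{lemma}\label{lem:thin}
Let $S$ be admissible and $n\geq2$. Let $p$ be a geodesic with the same endpoints as a concatenation of at most $n$ geodesics. Then each vertex of $p$ is within $\dist_S$-distance $\delta\lceil\log_2n\rceil$ of a vertex of the concatenation.
\end{lemma}

\begin{proof}
By adding trivial sides and bisecting repeatedly, we reduce to $n=2$. Let $q$ be the concatenation, oriented like $p$. A vertex $v$ divides $p$ as $p_1p_2$. Let $r$ be a shortest path in $\Gamma$ from $v$ to a vertex of $q$. Its length is at most $\delta$.

If the last edge of $r$ is a $C$-edge for some coset $C$, we adjust it. One of $p_1,p_2$ has no $C$-edge. If $p_1$ has none, replace the last edge of $r$ by the $C$-edge with the same origin that ends at the first vertex of $q$ in $C$. Otherwise use the last vertex of $q$ in $C$. The path $r$ is still a shortest path to $q$, and its chosen endpoint divides $q$ as $q_1q_2$.

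Let $e$ be a $C'$-edge of $r$, for any coset $C'$. We claim that $e$ is the only $C'$-edge in at least one of the closed paths $p_1rq_1^{-1}$ and $p_2^{-1}rq_2$. If $e$ is the last edge of $r$, this holds by the adjustment. If not, then $q$ has no vertex in $C'$, by minimality of $r$, and one of $p_1,p_2$ has no $C'$-edge. This proves the claim. Each of the two closed paths consists of at most six geodesics, one of which is $e$, so the label of $e$ is in $\Omega$. Hence every label of $r$ is in $S$.
\end{proof}

\section{Chains of Geodesics}\label{sec:chains}

The next lemma adapts the bisection proof of the stability of quasi-geodesics~\cite[III.H.1.6--1.7]{BH}. In place of a bound on length, it uses a bound on the number of pieces that meet a ball, and it uses this bound at one scale only.

\begin{lemma}\label{lem:chain}
Let $S$ be admissible, and let $N,D$ be positive integers with
\begin{equation}\label{eq:ND}
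\delta\lceil\log_2(2N+2)\rceil\leq D.
\end{equation}
Let $p_1\cdots p_n$ be a concatenation of geodesics. Suppose that for each $v\in G$ there are at most $N$ indices $i$ such that $p_i$ has a vertex within $\dist_S$-distance $2D$ of $v$. If $p$ is a geodesic with the same endpoints as $p_1\cdots p_n$, then each vertex of $p$ is within $\dist_S$-distance $D$ of a vertex of some $p_i$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ follows from Lemma~\ref{lem:thin}, as $\delta\leq D$. Let $n\geq2$, let $v$ be a vertex of $p$, and let $J$ be the set of indices $i$ such that $p_i$ has a vertex within distance $2D$ of $v$.

Cut the concatenation after $p_1$, and before and after each $p_i$ with $i\in J$. This gives at most $2N+2$ blocks, each made of fewer than $n$ of the $p_i$. A block is either a single $p_i$ with $i\in J$, or involves no index of $J$. Keep the blocks of the first kind, and replace each block of the second kind by a geodesic with the same endpoints. By Lemma~\ref{lem:thin} and~\eqref{eq:ND}, the vertex $v$ is within distance $D$ of a vertex $w$ on one of the resulting geodesics.

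Suppose that this geodesic replaces a block of the second kind. By induction, $w$ is within distance $D$ of a vertex of some $p_i$ in that block. Then $i\in J$, a contradiction. So $w$ lies on some $p_i$.
\end{proof}

\begin{proposition}\label{prop:core}
Let $Q\leq G$ be generated by a symmetric set $T$ containing $1$, let $S$ be admissible, and let $E\geq0$ be an integer. Suppose that for each $t\in T$ there is a geodesic $p_t$ from $1$ to $t$ whose vertices are within $\dist_S$-distance $E$ of $T$. Then at least one of the following holds.
\begin{enumerate}
\item\label{c1} The vertices of all geodesics with endpoints in $Q$ are within a uniformly bounded $\dist_S$-distance of $Q$.
\item\label{c2} There is $c>0$ such that $\Delta_{T,S}(n)\geq e^{cn}$ for all sufficiently large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_{T,S}$. Suppose first that there is a positive integer $D$ such that $N=\Delta(4D+2E)+3$ is finite and satisfies~\eqref{eq:ND}. Let $q\in Q\setminus\{1\}$, and write $q=t_1\cdots t_n$ with $t_i\in T$ and $n=|q|_T$. Put $x_0=1$, $x_i=t_1\cdots t_i$ and $p_i=x_{i-1}p_{t_i}$.

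Assume that both $p_i$ and $p_j$ have a vertex within distance $2D$ of some $v\in G$. Then there are $t,t'\in T$ with $\dist_S(x_{i-1}t,x_{j-1}t')\leq4D+2E$. These two points lie in $Q$, so
\[ |i-j|=\dist_T(x_{i-1},x_{j-1})\leq\Delta(4D+2E)+2=N-1. \]
Thus Lemma~\ref{lem:chain} applies, and every vertex of a geodesic from $1$ to $q$ is within distance $D+E$ of $Q$. Translating by $Q$ gives~\eqref{c1}.

If there is no such $D$, then
\[ 2\Delta(4D+2E)+8>2^{D/\delta-1}\quad\text{for every integer } D\geq1. \]
Since $\Delta$ is non-decreasing, this gives~\eqref{c2}.
\end{proof}

\section{Quasiconvex Subgroups}\label{sec:qc}

It is immediate from Definition~\ref{def:qc} that parabolic subgroups are quasiconvex. It is also immediate that quasiconvexity is unaffected by conjugation and by finite changes of $X$.

\subsection{A Characterization by Geodesics}

\begin{proposition}\label{prop:char}
A subgroup $Q$ is quasiconvex in $(G,X,\mc H)$ if and only if the following conditions hold.
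\begin{enumerate}
\item[(Q1)] $Q$ is relatively finitely generated.
\item[(Q2)] $Q$ is proper over $X$.
\item[(Q3)] There are an admissible $S$ and a constant $D$ such that every vertex of every geodesic with endpoints in $Q$ is within $\dist_S$-distance $D$ of $Q$.
\end{enumerate}
If $X$ is finite, then \textup{(Q3)} alone is equivalent to quasiconvexity.
\end{proposition}

For finite $X$, condition (Q3) says that these vertices lie in $QF$ for a finite set $F$. For countable $G$ this is the definition of relative quasiconvexity used in~\cite{Hr,MP,Ya}. In that case the proposition is known, and Step 3 below follows the argument in~\cite[Section 2]{Ya}. Steps 1 and 2 are needed because balls of $\dist_S$ are infinite when $X$ is.

\begin{proof}
In both directions we work with a symmetric generating set
\[ T=Y\cup Q_1\cup\dots\cup Q_m \]
of $Q$, where $Y$ is finite and contains $1$, and $Q_j\leq g_jH_jg_j^{-1}$ with $H_j\in\mc H$.

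{\bf Necessity.} Let $T$ and $L$ be as in Definition~\ref{def:qc}. Condition (Q1) is clear. Choose an admissible $S$ and $k\geq1$ such that the elements of $Y$ and the $g_j$ have $S$-length at most $k$, and fix words representing them. Each $t\in T$ is then joined to $1$ by a path $\gamma_t$ with at most $2k+1$ edges, whose vertices are within $\dist_S$-distance $k$ of $\{1,t\}$. The labels of these paths are peripheral or lie in a fixed finite set $X_0\subset X$.

By Lemma~\ref{lem:thin}, applied to the edges of $\gamma_t$, the hypothesis of Proposition~\ref{prop:core} holds with $E=k+\delta\lceil\log_2(2k+1)\rceil$. Since $\Delta_{T,S}(n)\leq Ln$, we obtain (Q3).

For (Q2), let $S'=X\sqcup\Phi'$ be admissible and let $q\in Q$ satisfy $|q|_{S'}\leq n$. Let $\gamma$ be a shortest path from $1$ to $q$ among those whose labels are peripheral or in $X_0$. Its length is at most $\ell=(2k+1)Ln$, and by minimality it has at most one $C$-edge for each coset $C$. Let $e$ be a $C$-edge of $\gamma$. Apply Lemma~\ref{lem:proj}\eqref{p1} to each of the other edges of $\gamma$, and Lemma~\ref{lem:proj}\eqref{p2} to the pair $1,q$. This shows that the label of $e$ is a product of at most $\ell+n$ letters of $\Phi'$. So the labels of $\gamma$ come from a finite set independent of $q$, and there are finitely many possibilities for $q$.

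{\bf Sufficiency.} Let $T$ be given by (Q1). Enlarge $S$ and $D$ in (Q3) so that $D\geq1$ and the elements of $Y$ and the $g_j$ have $S$-length at most $D$. Write $d=\dist_S$ and $R=5D+3$. Call a coset $C$ \emph{deep} if
\[ d(1,C)\leq D\quad\text{and}\quad d(\pi_C(1),\pi_C(x))>R\ \text{ for some } x\in Q. \]

\emph{Step 1. If $d(1,C)\leq D$, then $d(\pi_C(x),Q)\leq2D+1$ for all $x\in Q$.}
Take a geodesic from $x$ to $1$. If it has no $C$-edge, then $\pi_C(x)$ is within distance $1$ of $\pi_C(1)$, and $d(1,\pi_C(1))\leq2D$ by Lemma~\ref{lem:proj}. Otherwise $\pi_C(x)$ is within distance $1$ of the origin of its $C$-edge, and this vertex is within distance $D$ of $Q$.

\emph{Step 2. There are finitely many deep cosets.}
Let $C$ be deep, as witnessed by $x=t_1\cdots t_n$ with $t_i\in T$. Put $x_0=1$, $x_i=t_1\cdots t_i$ and $u_i=\pi_C(x_i)$. Then $d(1,u_0)\leq2D$. Let $i$ be the least index with $d(u_0,u_i)>R$.

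Suppose first that $t_i\in Q_j$ and $C=x_{i-1}g_jH_j$ for some $j$. Then $d(x_{i-1},u_{i-1})\leq2D$ by Lemma~\ref{lem:proj}\eqref{p3}, so $d(1,x_{i-1})\leq R+4D$. By (Q2) there are finitely many choices for $x_{i-1}$, and hence for $C$.

In the remaining case, either $t_i\in Y$, or $x_{i-1}g_j$ and $x_ig_j$ lie in a common coset other than $C$ for some $j$. Lemma~\ref{lem:proj} gives $d(u_{i-1},u_i)\leq2D+1$. By Step 1 there is $y\in Q$ with $d(y,u_i)\leq2D+1$. Then $d(1,y)\leq R+6D+2$, so by (Q2) there are finitely many choices for $y$. Moreover, $C$ is the only coset within distance $D$ of $1$ and within distance $2D+1$ of $y$. Indeed, if $C'\neq C$ were another, then Lemma~\ref{lem:proj} would give $d(u_0,\pi_C(y))\leq D+1+(2D+1)$ and $d(\pi_C(y),u_i)\leq2D+1$. Hence $d(u_0,u_i)\leq R$, a contradiction. So $y$ determines $C$, and Step 2 follows.

\emph{Step 3. Conclusion.}
For deep cosets $A$ and $B$, choose $y_{AB}\in Q$ with $y_{AB}B=A$ whenever such an element exists. Let $T'$ be the union of the finite set $\{q\in Q:|q|_S\leq R+4D\}$, the elements $y_{AB}$, and the parabolic subgroups $\Stab_Q(A)$ for deep $A$.

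Suppose that $q,q'\in Q$ are both within distance $D$ of a coset $C$. We claim that $|q^{-1}q'|_{T'}\leq2$. This is clear if $d(q,q')\leq R+4D$. Otherwise Lemma~\ref{lem:proj}\eqref{p3} shows that $A=q^{-1}C$ is deep, as witnessed by $q^{-1}q'$. Likewise $B=q'^{-1}C$ is deep. Since $q^{-1}q'B=A$, we have $q^{-1}q'\in\Stab_Q(A)\,y_{AB}$, which proves the claim.

Now let $v_0,\dots,v_n$ be the vertices of a geodesic from $1$ to $q\in Q$. Choose $q_i\in Q$ with $d(q_i,v_i)\leq D$, $q_0=1$ and $q_n=q$. If the $i$-th edge is labelled in $X$, then $d(q_{i-1},q_i)\leq2D+1$, so $q_{i-1}^{-1}q_i\in T'$. Otherwise the claim applies to $q_{i-1}$ and $q_i$. Hence $|q|_{T'}\leq2n$, and $Q$ is quasiconvex.

Finally, if $X$ is finite, then (Q2) is automatic and only finitely many cosets satisfy $d(1,C)\leq D$. So Step 3 applies without (Q1).
\end{proof}

\subsection{The Relatively Hyperbolic Case}
The following results of Hruska are used only for Theorem~\ref{thm:main}\eqref{main-2} and Corollaries~\ref{cor:iff} and~\ref{cor:cube}.

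\begin{theorem}\cite[Theorems 1.2 and 9.1, Corollary 9.3]{Hr}\label{thm:hruska}
Let $(G,\mc H)$ be relatively hyperbolic with $G$ countable, and let $Q$ be quasiconvex.
\begin{enumerate}
\item\label{h1} The infinite subgroups of the form $Q\cap gHg^{-1}$, with $g\in G$ and $H\in\mc H$, fall into finitely many $Q$-conjugacy classes. If $\mc O$ is a set of representatives, then $(Q,\mc O)$ is relatively hyperbolic.
\item\label{h2} A subgroup of $Q$ is quasiconvex in $(Q,\mc O)$ if and only if it is quasiconvex in $(G,\mc H)$.
\item\label{h3} The intersection of $Q$ with any quasiconvex subgroup is quasiconvex.
\end{enumerate}
\end{theorem}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:gap}}
We may assume that $T=Y\cup K_1\cup\dots\cup K_m$, where $Y$ is a finite symmetric set containing $1$ and each $K_j$ is quasiconvex. Each $K_j$ satisfies (Q1), so $Q$ does too. Condition (Q2) holds for $Q$ by hypothesis.

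Each $K_j$ satisfies (Q3), and $Y$ is finite. Hence there are an admissible $S=X\sqcup\Phi$ and a constant $E$ for which $T$ satisfies the hypothesis of Proposition~\ref{prop:core}. If $Q$ is not quasiconvex, then (Q3) fails for $Q$ by Proposition~\ref{prop:char}. So the second alternative of Proposition~\ref{prop:core} holds, and we take $F=\Phi$. \qed

\subsection{Proof of Theorem~\ref{thm:he}}
Let $T_1=Y\cup Q_1\cup\dots\cup Q_m$ and $L$ be given by Definition~\ref{def:qc} for the first structure. By hypothesis, each $Q_j$ lies in a subgroup $K_j\leq Q$ which is quasiconvex in the second structure. Put $T=Y\cup K_1\cup\dots\cup K_m$.

By Proposition~\ref{prop:char}, $Q$ is proper over $X_1$. Since $X_2\setminus X_1$ is finite, $Q$ is also proper over $X_2$. For each finite $F\subset G$, there is $A$ such that every element of $X_2\cup F$ has $(X_1\cup\mc H_1)$-length at most $A$. So for $q\in Q$,
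\[ |q|_T\leq|q|_{T_1}\leq L\,|q|_{X_1\cup\mc H_1}\leq LA\,|q|_{X_2\cup F}. \]
Thus $\Delta_{T,X_2\cup F}$ is at most linear for every $F$. By Theorem~\ref{thm:gap}, $Q$ is quasiconvex in $(G,X_2,\mc H_2)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Statement~\eqref{main-1} is a special case of Theorem~\ref{thm:he}. For statement~\eqref{main-2} we first consider the peripheral subgroups themselves.

\begin{proposition}\label{prop:periph}
Let $(G,\mc H_1)$ and $(G,\mc H_2)$ be relatively hyperbolic, and let $H\in\mc H_1$. Then $H$ is quasiconvex in $(G,\mc H_2)$ if and only if it is relatively finitely generated in $(G,\mc H_2)$.
\end{proposition}

\begin{proof}
One implication is part of Definition~\ref{def:qc}. For the other, let $H$ be generated by the union $T$ of a finite set and finitely many parabolic subgroups of $(G,\mc H_2)$. Let $X$ be a finite relative generating set for both structures.

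Given a finite $F\subset G$, choose $S=X\sqcup\Phi$ admissible for $(G,X,\mc H_1)$ such that the elements of $F$ have finite $S$-length. Lemma~\ref{lem:proj}\eqref{p2}, for the coset $C=H$, gives $|h|_{\Phi_H}\leq|h|_S$ for all $h\in H$. The finite set $\Phi_H\subset H$ has bounded $T$-length, so $\Delta_{T,X\cup F}$ is at most linear. Now apply Theorem~\ref{thm:gap} to $(G,X,\mc H_2)$.
\end{proof}

\begin{remark}
By~\cite[Theorem II]{GP}, two non-elementary relatively hyperbolic actions have a common pullback exactly when the maximal parabolic subgroups of one are quasiconvex for the other. Proposition~\ref{prop:periph} turns this into a purely algebraic condition.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main-2}]
Quasiconvex subgroups are relatively finitely generated. Conversely, let $P\in\mc P$ be relatively finitely generated in $(G,\mc H_2)$. We may assume that $P$ is infinite. By Theorem~\ref{thm:hruska}\eqref{h1}, the two structures on $G$ induce relatively hyperbolic structures $(Q,\mc O_1)$ and $(Q,\mc O_2)$, and we may arrange that $P\in\mc O_1$.

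An infinite subgroup of $Q$ which is parabolic in $(G,\mc H_2)$ is parabolic in $(Q,\mc O_2)$. Hence $P$ is relatively finitely generated in $(Q,\mc O_2)$. By Proposition~\ref{prop:periph} it is quasiconvex in $(Q,\mc O_2)$, and by Theorem~\ref{thm:hruska}\eqref{h2} it is quasiconvex in $(G,\mc H_2)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:iff}}
By Theorem~\ref{thm:main}\eqref{main-1}, we only need to treat the case that $Q$ is quasiconvex in $(G,\mc H_2)$. Peripheral subgroups of a finitely generated relatively hyperbolic group are finitely generated~\cite[Proposition 2.29]{Os06}. So if $Q$ is finitely generated, then so is every member of $\mc P$, by Theorem~\ref{thm:hruska}\eqref{h1}, and Theorem~\ref{thm:main}\eqref{main-2} applies. Under the other hypothesis, all conjugates of members of $\mc H_1$ are quasiconvex in $(G,\mc H_2)$ by Proposition~\ref{prop:periph}, and Theorem~\ref{thm:hruska}\eqref{h3} applies. \qed

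\subsection{Proof of Corollary~\ref{cor:graph}}
Let $v_1,\dots,v_m$ represent the distinct $Q$-orbits of vertices of $\Lambda$, and let $Q_i=\Stab_Q(v_i)$. Choose a finite set $Y\subset Q$ such that every $Q$-orbit of oriented edges of $\Lambda$ contains an edge from $v_i$ to $yv_j$, for some $i,j$ and some $y\in Y$. Put $T=Y\cup Q_1\cup\dots\cup Q_m$.

Every neighbor in $\Lambda$ of a vertex $qv_i$ has the form $qryv_j$ with $r\in Q_i$ and $y\in Y$. Follow a path of length $n$ in $\Lambda$ from $v_1$ to $qv_1$. It expresses $q$ as $r_1y_1\cdots r_ny_nr$, with all factors in $T$. Hence $T$ generates $Q$, and $|q|_T\leq2n+1$.

Let $X$ be a finite relative generating set, and let $F\subset G$ be finite. There is an integer $A\geq1$ such that each element of $X\cup F$ moves $v_1$ a distance at most $A$ in $Z$. Therefore $\Delta_{T,X\cup F}(n)\leq2\beta(An)+1$. If $Q$ were not quasiconvex, Theorem~\ref{thm:gap} and the monotonicity of $\beta$ would give an exponential lower bound for $\beta(n)$ for all large $n$. This contradicts the hypothesis. \qed

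\subsection{Proof of Corollary~\ref{cor:cube}}
Let $Z$ be the cube complex.

{\bf From vertices to hyperplanes.} Let $W$ be a hyperplane, $Q=\Stab(W)$, and $\Lambda$ the $1$-skeleton of the carrier of $W$. Then $\Lambda$ is a convex subgraph of the $1$-skeleton of $Z$. There are finitely many $G$-orbits of pairs consisting of a cube and one of its midcubes, and an element taking a midcube of $W$ to a midcube of $W$ lies in $Q$. So $Q$ acts on $\Lambda$ with finitely many orbits of vertices and edges.

Each vertex $u$ of $\Lambda$ lies on exactly one edge dual to $W$. If $u'$ is the other endpoint of this edge, then $\Stab_Q(u)=\Stab(u)\cap\Stab(u')$. This group is quasiconvex by Theorem~\ref{thm:hruska}\eqref{h3}. By Corollary~\ref{cor:graph}, $Q$ is quasiconvex.

{\bf From hyperplanes to vertices.} Let $X$ be a finite symmetric generating set of $G$, let $S$ be admissible, and let $d=\dist_S$. This is a word metric on $G$ with finite balls. By a \emph{word geodesic} we mean a shortest path labelled in $S$. A $d$-ball of radius $2D$ meets at most $4D+2$ edges of a word geodesic. Fix an integer $D$ with $\delta\lceil\log_2(8D+6)\rceil\leq D$. By Lemma~\ref{lem:chain}, each vertex of a geodesic of $\Gamma$ is within distance $D$ of a vertex of any word geodesic with the same endpoints.

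Fix a vertex $o$ of $Z$. Let $\mc W$ be the finite set of hyperplanes that separate $o$ from $so$ for some $s\in S$. For $W_1,W_2\in\mc W$, the elements taking $W_2$ to $W_1$, if there are any, form a right coset of $\Stab(W_1)$. By (Q3) and Lemma~\ref{lem:thin}, there is $E$ such that every geodesic from $1$ to such an element has its vertices within distance $E$ of $\Stab(W_1)$. Since $\mc W$ is finite, $E$ can be chosen independent of $W_1$ and $W_2$.

Let $g\in\Stab(o)$, let $v$ be a vertex of a geodesic from $1$ to $g$, and let $\gamma$ be a word geodesic from $1$ to $g$. Choose a vertex $x$ of $\gamma$ with $d(v,x)\leq D$. Let $W$ be any hyperplane separating $o$ from $xo$. The images of $o$ under the vertices of $\gamma$ pass from $o$ to $xo$ and back to $o$. Hence there are vertices $y,z$ of $\gamma$, with $y,x,z$ occurring in this order and possibly coinciding, such that $W_1=y^{-1}W$ and $W_2=z^{-1}W$ belong to $\mc W$.

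Choose geodesics $[1,y]$, $[y,z]$ and $[z,g]$. We claim that $x$ is within distance $2D+2\delta$ of a vertex of $[y,z]$. By Lemma~\ref{lem:thin}, $v$ is within distance $2\delta$ of a vertex $w$ of one of the three geodesics. If $w$ is on $[y,z]$, the claim holds. If $w$ is on $[1,y]$, then $w$ is within distance $D$ of a vertex $x'$ of $\gamma$ between $1$ and $y$. As $y$ lies between $x'$ and $x$ on $\gamma$, we get $d(x,y)\leq d(x,x')\leq2D+2\delta$. The case of $[z,g]$ is symmetric, and the claim follows.

The element $y^{-1}z$ takes $W_2$ to $W_1$. By the claim, $y^{-1}x=kf$ with $k\in\Stab(W_1)$ and $|f|_S\leq2D+2\delta+E$. Thus $x^{-1}W=f^{-1}W_1$ lies in a finite set $\mc W'$ that does not depend on $g$, $v$, $x$ or $W$. In other words, every hyperplane separating $x^{-1}o$ from $o$ belongs to $\mc W'$.

A vertex of $Z$ is determined by the set of hyperplanes separating it from $o$, so there are only finitely many possibilities for $x^{-1}o$. Hence $x\in\Stab(o)F$ for a fixed finite set $F$, and $v$ is within bounded distance of $\Stab(o)$. This is (Q3), so $\Stab(o)$ is quasiconvex. \qed

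\subsection{Necessity of the Hypotheses}
The following is a variant of the example behind~\cite[Theorem I]{GP}.

\begin{example}\label{ex}
Let $G$ be free on $a,y_1,y_2,\dots$, and put
\[ A=\langle y_i:i\geq1\rangle,\qquad B=\langle y_ia^i:i\geq1\rangle. \]
Then $G=\langle a\rangle\ast A=\langle a\rangle\ast B$. So $(G,\{A\})$ and $(G,\{B\})$ are relatively hyperbolic, with $X=\{a^{\pm1}\}$. By normal forms, the path spelling $(y_ia^i)\,a^{-1}\cdots a^{-1}$ from $1$ to $y_i$ is a geodesic in $\Gamma(G,X\cup\{B\})$. It passes through the right coset $Aa^i$, and these cosets are pairwise distinct. Hence $A$ fails (Q3), and is not quasiconvex in $(G,\{B\})$. This has three consequences.
\begin{enumerate}
\item The converse of Theorem~\ref{thm:main}\eqref{main-1} fails for $\mc H_1=\{A\}$, $\mc H_2=\{B\}$ and $Q=G$.
\item Theorem~\ref{thm:main}\eqref{main-1} fails for infinite $\mc H_1$. In the sense of~\cite{Os06}, $G$ is hyperbolic relative to $\mc H_1=\{\langle y_i\rangle:i\geq1\}$. Geodesics for this structure with endpoints in $Q=A$ stay in $A$. The members of $\mc P$ are cyclic, hence quasiconvex in $(G,\{B\})$, but $A$ is not.
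\item Corollary~\ref{cor:cube} fails without finite generation. The Bass--Serre tree of $\langle a\rangle\ast A$ has trivial edge stabilizers, while the vertex stabilizer $A$ is not quasiconvex in $(G,\{B\})$.
\end{enumerate}
\end{example}

\end{document}
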